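# A short proof of the Almog–Henry theorem on the spectrum of $-h^2\Delta+iV$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almog and Henry proved that the Dirichlet operator $-h^2\Delta+iV$ on a planar domain has an eigenvalue attached to a distinguished boundary point, and expanded it up to $o(h)$. We give a short proof that needs no partition of unity and no model operator away from that point. A Neumann series on the half-plane produces a quasimode with error $e^{-\gamma/h}$. Carleman's determinant inequality then shows that, in two dimensions, such a quasimode forces an eigenvalue. The argument also removes the minimality hypothesis and improves the remainder to $O(h^{7/6})$.

## 1. The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^3$ boundary. Let $V\in C^3(\overline\Omega;\mathbb R)$ satisfy $\nabla V\ne0$ on $\overline\Omega$, and put
$$A=-h^2\Delta+iV,\qquad D(A)=H^2(\Omega)\cap H^1_0(\Omega).$$
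Let $x_0\in\partial\Omega$ be a point where $\nabla V$ is normal to $\partial\Omega$. Write $c$ for the inward normal derivative of $V$ at $x_0$, and $\alpha$ for the second arclength derivative of $V|_{\partial\Omega}$ at $x_0$. Let $0>\mu_1>\mu_2>\cdots$ be the zeros of the Airy function.

**Theorem.** *Suppose that $c>0$ and $\alpha>0$, and fix an integer $k\ge1$. For all small $h>0$, the operator $A$ has an eigenvalue*
$$\lambda(h)=iV(x_0)+e^{i\pi/3}|\mu_1|(ch)^{2/3}+(2k-1)e^{i\pi/4}\sqrt{\alpha/2}\;h+O(h^{7/6}).$$

The case $c<0$, $\alpha<0$ follows by complex conjugation.

### The Almog–Henry statement

Theorem 1.1 of Almog and Henry [3] is the case $k=1$, with remainder $o(h)$, under two further hypotheses:

- $x_0$ minimizes $|\nabla V|$ among the boundary points where $\nabla V$ is normal;
- $\alpha c>0$ at every such minimizer on the level set $\{V=V(x_0)\}$.

The arXiv text of [3] has two slips in the statement.

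First, the coefficient of $h$ is printed with $\sqrt{2\alpha}$ in place of $\sqrt{\alpha/2}$. This comes from taking the first eigenvalue of $-\partial_\xi^2+\frac i2\xi^2$ to be $\sqrt2\,e^{i\pi/4}$, whereas it is $e^{i\pi/4}/\sqrt2$. Our coefficient agrees with [11], and Section 6 proves that the printed one is false.

Second, the introduction of [3] calls the normal "outward". The proof in [3, §3] uses the inward derivative, which is the sign that produces the phase $e^{i\pi/3}$. The restatement of the hypothesis in [2, §1] also agrees with ours.

### Previous work

The lower bound on $\operatorname{Re}\sigma(A)$ that matches the theorem of [3] is due to Almog [1] and Henry [10]. We do not use it.

The proof in [3] constructs a quasimode with several correctors. It then estimates the resolvent on a small circle by covering $\Omega$ with shrinking patches, comparing $A$ with interior and boundary models, and bootstrapping weighted estimates near $x_0$. Minimality is needed to make the other boundary models invertible.

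Almog, Grebenkov and Helffer [2] added tensor products of semigroups to this scheme. They obtained the left margin of the spectrum in all dimensions, for several boundary conditions, and without the sign condition. They too work at minimizing points and use resolvent estimates for the interior and boundary models.

Two later methods treat special cases. Hérau, Krejčiřík and Raymond [11] use analytic dilation for $V=x_1$ at its global minimum; they obtain all $k$ and prove simplicity. Averseng, Frantz, Hérau and Raymond [4] use operator-valued pseudodifferential calculus for a half-plane model.

### What is new

The proof below differs from these in two ways.

1. **One Hilbert–Schmidt bound replaces all the analysis away from $x_0$** (Section 3). It shows that, near $iV(x_0)$ and at distance $h^2$ from the spectrum, the resolvent is at most $\exp(Ch^{-2/3}\log^2h)$. This is much smaller than $e^{\gamma/h}$.
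2. **The analysis near $x_0$ is one Neumann series** (Sections 4 and 5). In conformal coordinates on a fixed neighbourhood, every error term is a potential that is small relative to the separated model. No correctors, shrinking cutoffs or bootstrap are needed.

To my knowledge, the theorem for general $V$ without the two further hypotheses is also new.

Passing from very accurate quasimodes to spectrum by determinant bounds is an idea from resonance theory [14, 15], used for complex potentials in [7, §6] and [5]. In Section 4, the splitting along the first Airy mode comes from [3], and the use of a product semigroup from [2].

## 2. Preliminaries

Subtracting a constant, we assume $V(x_0)=0$. Throughout,
$$\varepsilon=h^{2/3},\qquad \omega=e^{-i\pi/4},\qquad 0<h\le1,$$
and constants $C$ are independent of $h$ and of the spectral parameter $z$.

All our potentials $q$ are locally bounded, with $\operatorname{Re}q$ bounded and $\operatorname{Im}q$ bounded below. On an open set $G$, the Dirichlet operator $-h^2\Delta+q$ is defined by its form on $\{u\in H^1_0(G):|q|^{1/2}u\in L^2\}$. After multiplication by $\omega$ it is m-sectorial.

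We use four textbook facts.

**(F1) Two one-dimensional operators** ([1], [6, §14.5]). Let
$$L=-\partial_\tau^2+ic\tau\ \text{ on }\mathbb R_+\text{ (Dirichlet)},\qquad H=-\partial_\xi^2+\tfrac i2\alpha\xi^2\ \text{ on }\mathbb R.$$
Both have compact resolvent. Their eigenvalues are, respectively,
$$\ell_n=e^{i\pi/3}c^{2/3}|\mu_n|,\qquad \kappa_n=(2n-1)e^{i\pi/4}\sqrt{\alpha/2}\qquad(n\ge1).$$
These are algebraically simple. The eigenfunctions are complex dilates of Airy and Hermite functions, and decrease rapidly.

**(F2) Carleman's inequality** ([8, §XI.6]). Let $K$ be a Hilbert–Schmidt operator, with Hilbert–Schmidt norm $\|K\|_2$ and nonzero eigenvalues $\nu_j$, repeated by algebraic multiplicity. Then $\sum|\nu_j|^2\le\|K\|_2^2$. If $1\notin\sigma(K)$, then
$$\|(1-K)^{-1}\|\prod_j|(1-\nu_j)e^{\nu_j}|\le\exp\big(\tfrac12+\tfrac12\|K\|_2^2\big).$$
(For matrices, apply $x\le e^{(x^2-1)/2}$ to every singular value of $1-K$ except the smallest.)

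**(F3) The Golden–Thompson bound.** For bounded real $U$ and $\theta>0$, the Dirichlet operator on $\Omega$ satisfies
$$\operatorname{tr}e^{-\theta(-h^2\Delta+U)}\le\frac1{4\pi h^2\theta}\int_\Omega e^{-\theta U}\,dx.$$
This is the Golden–Thompson inequality [13, Ch. 8], combined with the fact that the Dirichlet heat kernel is at most the free one.

**(F4) The Kellogg–Warschawski theorem** ([12, Theorems 3.5 and 3.6]). A conformal map from the disc onto a Jordan domain with $C^3$ boundary extends to a $C^2$ diffeomorphism of the closures.

We also need two routine energy estimates. The second is of Agmon's type.

**Lemma 1.** *Let $G\subset\mathbb R^n$ be open.*

*(a) Let $U\in C^1(G;\mathbb R)$ be bounded below, with $|\nabla U|\le C(1+|U|)$. If $(-h^2\Delta+iU)u=f$, then*
$$\|Uu\|\le C(\|f\|+\varepsilon\|u\|).$$

*(b) Let $r,b>0$. Suppose that $\operatorname{Re}q+\operatorname{Im}q$ is at least $-1$ on $G$, and at least $b$ where $|y|\ge r$. If $(-h^2\Delta+q)u=0$, then*
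$$\|u\|_{L^2(|y|>2r)}+\|h\nabla u\|_{L^2(|y|>2r)}\le Ce^{-\gamma/h}\|u\|,$$
*where $C,\gamma>0$ depend only on $r$ and $b$.*

*Proof.* (a) Put $N=\|f\|+\varepsilon\|u\|$. Since $h^2\|\nabla u\|^2=\operatorname{Re}\langle f,u\rangle$ and $h^2=\varepsilon^3$, we have $h^2\|\nabla u\|\le\varepsilon N$. Let $U_j=\min(U,j)$ for $j\ge1$, and $X=\|U_ju\|$. Test the equation against $U_ju$ and take imaginary parts:
$$X^2\le\int UU_j|u|^2\le\|f\|X+Ch^2\|\nabla u\|(\|u\|+X)\le C(NX+N^2).$$
Thus $X\le CN$. Let $j\to\infty$.

(b) Put $\gamma=r\sqrt{b/6}$. Let $\phi$ equal $0$ for $|y|\le r$, equal $\gamma$ for $|y|\ge2r$, and be affine in $|y|$ in between. Put $w=e^{\phi/h}u$. Testing against $e^{2\phi/h}u$ gives
$$\|h\nabla w\|^2-\|w\nabla\phi\|^2+2i\operatorname{Im}\langle h\nabla w,w\nabla\phi\rangle+\int q|w|^2=0.$$
Add the real and imaginary parts, and bound the cross term by $\frac12\|h\nabla w\|^2+2\|w\nabla\phi\|^2$. Since $3|\nabla\phi|^2\le b/2$, we get
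$$\frac12\|h\nabla w\|^2+\frac b2\int_{|y|>r}|w|^2\le\int_{|y|<r}|u|^2.$$
This proves the claim, because $w=e^{\gamma/h}u$ for $|y|>2r$. ∎

## 3. Exponentially accurate quasimodes give eigenvalues

**Proposition 2.** *Fix $R,\gamma>0$ and let $h$ be small. Suppose that $|z|\le R\varepsilon$ and that some nonzero $\psi\in D(A)$ satisfies*
$$\|(A-z)\psi\|\le Re^{-\gamma/h}\|\psi\|.$$
*Then $A$ has an eigenvalue within distance $h^2$ of $z$.*

*Proof.* Let $T=(A+\varepsilon)^{-1}$. Since $A$ is accretive, $\|T\|\le1/\varepsilon$ and $\|AT\|\le2$. Lemma 1(a) gives $\|VT\|\le C$, and hence $\|h^2\Delta T\|\le C$. So $\|ST\|\le C$ for the positive self-adjoint Dirichlet operator $S=-h^2\Delta+|V|+\varepsilon$. By (F3),
$$\|S^{-1}\|_2^2=\int_0^\infty\theta\operatorname{tr}e^{-\theta S}\,d\theta\le\frac1{4\pi h^2}\int_\Omega\frac{dx}{|V|+\varepsilon}\le Ch^{-2}|\log h|.$$
The last step holds because $\nabla V\neq0$, so $\overline\Omega$ is covered by finitely many charts in which $V$ is a coordinate. Writing $T=S^{-1}(ST)$, we see that $K=(z+\varepsilon)T$ satisfies
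$$\|K\|_2^2\le Ch^{-2/3}|\log h|.\tag{1}$$

Suppose that $|\lambda-z|\ge h^2$ for every eigenvalue $\lambda$ of $A$. Each nonzero eigenvalue of $K$ has the form $\nu=(z+\varepsilon)/(\lambda+\varepsilon)$, so for small $h$
$$\frac1{|1-\nu|}=\Big|1+\frac{z+\varepsilon}{\lambda-z}\Big|\le h^{-2}.$$
It follows that
$$-\log|(1-\nu)e^\nu|\le10\,|\nu|^2|\log h|.$$
Indeed, the left side is at most $|\nu|^2$ when $|\nu|\le\frac12$, and at most $2|\log h|+|\nu|$ otherwise. Now (F2) and (1) give
$$\|(1-K)^{-1}\|\le\exp(Ch^{-2/3}\log^2h).$$
But $(1-K)\psi=T(A-z)\psi$. Therefore
$$1\le R\varepsilon^{-1}\exp\big(Ch^{-2/3}\log^2h-\gamma/h\big),$$
which is false for small $h$. ∎

## 4. The half-plane model

On $\mathbb R^2_+=\{y=(s,t):t>0\}$ consider the Dirichlet operator
$$B=-h^2\Delta+iW,\qquad W=ct+\tfrac12\alpha s^2.$$
It has compact resolvent, since $W\to\infty$ at infinity. The unitary rescaling $s=h^{1/2}\xi$, $t=\varepsilon\tau$ turns $B$ into $hH+\varepsilon L$.

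Let $w_k$ and $v$ be normalized eigenfunctions of $H$ and $L$ for $\kappa_k$ and $\ell_1$. Then $u_0=w_k\otimes v$ is a normalized eigenfunction of $B$, with eigenvalue
$$z_0=\varepsilon\ell_1+h\kappa_k.$$
This is the value in the theorem. For $0<\delta\le1$ define
$$m=\mathbf 1_{\{|y|<\delta\}}\,|y|\,(W+\varepsilon).$$
This weight will bound the difference between $A$ and $B$.

**Lemma 3.** *Let $h$ be small, and let $d=|z-z_0|$ satisfy $0<d\le\sqrt\alpha\,h$. Then $z\notin\sigma(B)$ and, with $C$ independent of $\delta$,*
$$\|mu_0\|\le Ch^{7/6},\qquad\|(B-z)^{-1}\|\le\frac Cd,\qquad\|m(B-z)^{-1}\|\le C\Big(\delta+\frac{h^{7/6}}d\Big).$$

*Proof.* We have $|y|\le h^{1/2}(|\xi|+\tau)$ and $W+\varepsilon=\varepsilon(1+c\tau)+\frac12\alpha h\xi^2$. Hence
$$m\le Ch^{7/6}(1+|\xi|+\tau)^3,\qquad m\le C(\delta h+h^{7/6})(1+\xi^2)(1+\tau^2).\tag{2}$$
For the second inequality we used $|y|<\delta$ in the term containing $h\xi^2$. The first inequality gives the bound on $mu_0$.

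Let $\Pi$ be the rank-one Riesz projection of $L$ at $\ell_1$, acting in the variable $\tau$. For $\theta\ge0$,
$$e^{-\theta\omega B}=e^{-\theta\omega hH}\otimes e^{-\theta\omega\varepsilon L},\tag{3}$$
because both sides solve the same Cauchy problem for data in the dense set $D(H)\otimes D(L)$. So $\Pi$ commutes with $B$. Since $\|\Pi\|$ does not depend on $h$, it suffices to solve $(B-z)u=f$ separately in $\ker\Pi$ and in $\operatorname{Ran}\Pi$.

*In $\ker\Pi$.* Here the spectrum of the one-dimensional operator $\omega(L-\ell_1)$ has real parts
$$\cos(\pi/12)\,c^{2/3}(|\mu_n|-|\mu_1|),\qquad n\ge2.$$
The growth bound of an analytic semigroup equals its spectral bound [9, Corollary IV.3.12]. So, for some $\beta>0$,
$$\|e^{-\theta\omega(L-\ell_1)}(1-\Pi)\|\le Ce^{-2\beta\theta}.$$
The first factor in (3) is a contraction, and $|z-\varepsilon\ell_1|\le Ch\le\beta\varepsilon$. Hence
$$\|e^{-\theta\omega(B-z)}(1-\Pi)\|\le Ce^{-\beta\varepsilon\theta}.$$
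Integration in $\theta$ shows that $B-z$ is invertible on $\ker\Pi$, with $\|u\|\le C\|f\|/\varepsilon\le C\|f\|/d$. Then $\|Bu\|\le C\|f\|$, and Lemma 1(a) gives
$$\|mu\|\le\delta\|(W+\varepsilon)u\|\le C\delta\|f\|.$$

*In $\operatorname{Ran}\Pi=L^2(\mathbb R)\otimes v$.* Here $B-z$ acts as $h(H-\zeta)$, where $\zeta=(z-\varepsilon\ell_1)/h$ and $|\zeta-\kappa_k|=d/h$. Consecutive eigenvalues of $H$ are $\sqrt{2\alpha}$ apart. So on the disc $|\zeta-\kappa_k|\le\sqrt\alpha$, the resolvent of $H$ is a simple pole with range $\mathbb Cw_k$ plus a uniformly bounded operator $L^2\to D(H)$. By Lemma 1(a) with $h=1$, multiplication by $\xi^2$ is bounded from $D(H)$ to $L^2$. Thus
$$u=a\,u_0+g\otimes v,\qquad |a|\le\frac Cd\|f\|,\qquad\|(1+\xi^2)g\|\le\frac Ch\|f\|.$$
By (2) and the rapid decay of $v$,
$$\|mu\|\le C\big(h^{7/6}/d+\delta+h^{1/6}\big)\|f\|.$$
Since $d\le\sqrt\alpha\,h$, both resolvent bounds follow. ∎

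## 5. Proof of the theorem

**Step 1: conformal coordinates.** Choose a Jordan domain $\Omega'\subset\Omega$ with $C^3$ boundary that coincides with $\Omega$ near $x_0$. By (F4) there is a conformal bijection $F:\mathbb R^2_+\to\Omega'$, of class $C^2$ up to $t=0$, with $F(0)=x_0$ and $|F'(0)|=1$. The following expansions hold for $|y|\le1$.

We have $|F'|^2=1+O(|y|)$. The signed arclength from $x_0$ to $F(s,0)$ is therefore $s+O(s^2)$, and so
$$V(F(s,0))=\tfrac12\alpha s^2+O(|s|^3).$$
Also $\partial_t(V\circ F)=c+O(|y|)$, because $\partial_tF(0)$ is the inward unit normal. Since $c,\alpha>0$, these give
$$V\circ F=W+O(|y|W).$$

For $|z-z_0|\le\sqrt\alpha\,h$, define on $D(B)$
$$P(z)=-h^2\Delta+q_z,\qquad q_z=\begin{cases}|F'|^2\,(iV\circ F-z),&|y|<\delta,\\ iW-z,&|y|\ge\delta.\end{cases}$$
The expansions above and the bound $|z|\le C\varepsilon$ show that
$$P(z)=B-z+Q_z,\qquad |Q_z|\le Cm.\tag{4}$$
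Here $Q_z$ is a bounded potential, affine in $z$, and $C$ is independent of $\delta$. Conformal invariance of the Laplacian gives
$$P(z)(\psi\circ F)=|F'|^2\,\big((A-z)\psi\big)\circ F\qquad\text{for }|y|<\delta.\tag{5}$$

Fix $\delta$ so small that $F$ maps the closed half-disc of radius $\delta$ into the neighbourhood where $\Omega'$ and $\Omega$ coincide, and that
$$\operatorname{Re}q_z+\operatorname{Im}q_z\ge\tfrac12W-C\varepsilon,\qquad\|Q_z(B-z)^{-1}\|\le\frac14+\frac{Ch^{7/6}}{|z-z_0|}\quad(z\ne z_0).\tag{6}$$
This is possible by (4) and Lemma 3.

**Step 2: an exact solution on the half-plane.** Let $M$ be a large constant, and then take $h$ small. By (6), Lemma 3 and the Neumann series, $P(z)$ is invertible with
$$\|P(z)^{-1}\|\le\frac C{|z-z_0|}\qquad\text{for }Mh^{7/6}\le|z-z_0|\le\sqrt\alpha\,h,\tag{7}$$
where $C$ is independent of $M$.

Suppose that $P(z)$ were invertible on the whole disc $|z-z_0|\le Mh^{7/6}$. Its inverse would be holomorphic there, and the maximum principle would give $\|P(z_0)^{-1}\|\le C/(Mh^{7/6})$. On the other hand, (4) and Lemma 3 give
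$$\|P(z_0)u_0\|=\|Q_{z_0}u_0\|\le Ch^{7/6}.$$
Hence $1=\|u_0\|\le C/M$, which is false for large $M$.

Fix such an $M$. Each $P(z)$ is a bounded perturbation of $B$, so it has compact resolvent. Therefore there exist $z$ and $u\in D(B)$ with
$$P(z)u=0,\qquad\|u\|=1,\qquad|z-z_0|\le Mh^{7/6}.$$

**Step 3: return to $\Omega$.** By the first inequality in (6), Lemma 1(b) applies to $u$ for small $h$, with $r=\delta/4$ and a fixed $b>0$. Fix $\chi\in C_c^\infty(\{|y|<\delta\})$ equal to $1$ for $|y|\le\delta/2$. Then $\|\chi u\|\ge\frac12$, and
$$\|P(z)(\chi u)\|=h^2\|2\nabla\chi\cdot\nabla u+u\Delta\chi\|\le Ce^{-\gamma/h}.$$

Let $\psi=(\chi u)\circ F^{-1}$, extended by zero to $\Omega$. Then $\psi\in H^1_0(\Omega)$ and $\Delta\psi\in L^2(\Omega)$, so $\psi\in D(A)$. Since $|F'|$ is bounded above and below on the support of $\chi$, (5) gives
$$\|(A-z)\psi\|\le Ce^{-\gamma/h}\|\psi\|.$$
By Proposition 2, $A$ has an eigenvalue $\lambda$ with $|\lambda-z_0|\le Mh^{7/6}+h^2$. This proves the theorem. ∎

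## 6. The printed coefficient

This section is not needed for the theorem. It shows that the correction made in Section 1 is necessary.

Let $\Omega$ be the unit disc, $V=x_1+1$ and $x_0=(-1,0)$. All the hypotheses of [3] hold, with $c=\alpha=1$. Take $k=1$. We claim that, for small $h$, the operator $A$ has no eigenvalue in the annulus of (7).

Suppose that $A\psi=z\psi$ with $z$ in that annulus and $\psi\ne0$. Since $V>0$ on $\overline\Omega\setminus\{x_0\}$, Lemma 1(b) applies in $\Omega$, with centre $x_0$, potential $q=iV-z$ and any fixed small $r$. By (5), the function $u=\chi\cdot(\psi\circ F)\in D(B)$ is then nonzero and satisfies
$$\|P(z)u\|\le Ce^{-\gamma/h}\|u\|.$$
This contradicts (7) and proves the claim.

An eigenvalue with the printed coefficient $\sqrt{2\alpha}$ would lie at distance $(\sqrt{\alpha/2}+o(1))h$ from $z_0$, and hence in that annulus. So there is no such eigenvalue.

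## References

1. Y. Almog, *The stability of the normal state of superconductors in the presence of electric currents*, SIAM J. Math. Anal. 40 (2008), 824–850.
2. Y. Almog, D. S. Grebenkov, B. Helffer, *On a Schrödinger operator with a purely imaginary potential in the semiclassical limit*, Comm. Partial Differential Equations 44 (2019), 1542–1604; arXiv:1703.07733.
3. Y. Almog, R. Henry, *Spectral analysis of a complex Schrödinger operator in the semiclassical limit*, SIAM J. Math. Anal. 48 (2016); arXiv:1510.06806. References here are to the arXiv text.
4. M. Averseng, N. Frantz, F. Hérau, N. Raymond, *Localization of the eigenfunctions of a Bloch–Torrey operator on the half-plane*, arXiv:2512.20202.
5. J.-C. Cuenin, *Schrödinger operators with complex sparse potentials*, arXiv:2102.12706.
6. E. B. Davies, *Linear Operators and their Spectra*, Cambridge University Press, 2007.
7. N. Dencker, J. Sjöstrand, M. Zworski, *Pseudospectra of semiclassical (pseudo-)differential operators*, Comm. Pure Appl. Math. 57 (2004), 384–415.
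8. N. Dunford, J. T. Schwartz, *Linear Operators, Part II*, Interscience, 1963.
9. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
10. R. Henry, *On the semiclassical analysis of Schrödinger operators with purely imaginary electric potentials in a bounded domain*, preprint, 2014.
11. F. Hérau, D. Krejčiřík, N. Raymond, *Semiclassical asymptotics of the Bloch–Torrey operator in two dimensions*, arXiv:2402.08574.
12. Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
13. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.
14. P. Stefanov, G. Vodev, *Distribution of resonances for the Neumann problem in linear elasticity outside a strictly convex body*, Duke Math. J. 78 (1995), 677–714.
15. S.-H. Tang, M. Zworski, *From quasimodes to resonances*, Math. Res. Lett. 5 (1998), 261–272.
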